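# All-time stability and asymptotic phase of fronts in stochastic neural fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krüger and Stannat proved a small-noise expansion, on a fixed time interval, for a neural field front driven by additive trace-class noise. Later work proved stability for exponentially long times. For moving fronts of the standard bistable model, we prove the expansion on the whole time axis under a logarithmic condition on the noise ahead of the front. Under the little-o form of this condition, the solution converges almost surely in the moving frame to a randomly shifted front, for every noise strength and every initial perturbation in $L^2$. The logarithmic scale is sharp. For arbitrary trace-class noise, the expansion holds for superexponentially long times.

## 1. Introduction

### Setting

Consider
$$du_t=[-u_t+w*F(u_t)]\,dt+\sqrt\varepsilon\,dW_t, \tag{1}$$
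where $W$ is a Wiener process on $L^2(\mathbb R)$ with trace-class covariance $Q$. We assume throughout:

* **(H1)** $w$ is an even probability density with $w(x)\le \mathrm{const}\cdot e^{-\mu|x|}$ for some $\mu>0$.
* **(H2)** $F\in C^2$, the functions $F,F',F''$ are bounded, and $F'>0$. Also $F(0)=0$, $F(1)=1$, $F'(0)<1$, $F'(1)<1$, and $F$ has no fixed point outside $[0,1]$.
* **(H3)** There are $c>0$ and a nondecreasing $\phi\in C^1$ with $\phi(-\infty)=0$, $\phi(+\infty)=1$ and $c\phi'=\phi-w*F(\phi)$.

After an affine change of $u$, this covers the usual bistable sigmoids with exponential or Gaussian kernels whenever the front moves. See [EM, Ch] for existence. The case $c<0$ reduces to $c>0$ through $u(x)\mapsto1-u(-x)$.

Write $f_a=f(\cdot-a)$ for translates of profiles, $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, and $\|f\|_{[x]}=\|f\|_{L^2(x,x+1)}$. For $u_0\in\phi+L^2$, equation (1) has a unique solution that is continuous in $\phi+L^2$ [KS].

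For $m>0$, Krüger and Stannat [KS] define the front position $a(t)=ct+C(t)$ by
$$\dot a=c-m\langle\phi_a',u_t-\phi_a\rangle,\qquad a(0)=0. \tag{2}$$
Then $v_t=u_t-\phi_{a(t)}$ solves
$$dv=[A(t)v+R]\,dt+\sqrt\varepsilon\,dW,\qquad A(t)=-I+S_{a(t)}, \tag{3}$$
where
$$S_av=w*(F'(\phi_a)v)-m\langle\phi_a',v\rangle\phi_a',\qquad R=w*\big(F(\phi_a+v)-F(\phi_a)-F'(\phi_a)v\big).$$
Let $dZ=A(t)Z\,dt+dW$ with $Z_0=0$. Their decomposition is
$$u_t=\phi_{ct+C(t)}+\sqrt\varepsilon\,Z_t+\sqrt\varepsilon\,y_t .$$

### Previous results

The main theorem of [KS] assumes $u_0=\phi$, a coercivity inequality for the linearisation, and $m$ large. For **fixed** $T$ and $\kappa\in(0,\frac12)$, it gives $\sup_{t\le T}\|y_t\|\le K\varepsilon^{1/2-\kappa}$ with probability tending to one.

Lang [La] obtained expansions of all orders on fixed intervals. Inglis and MacLaurin [IM] derived an exact equation for the phase. Lang and Stannat [LS] proved a weighted coercivity inequality. For small speeds, they also proved coercivity in a norm equivalent to $L^2$, with a long-term stability result by Lyapunov's method.

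The longest stability horizon I know for (1) is $T=e^{k/\varepsilon}$ for some $k>0$, due to MacLaurin [Ma]. Related metastability results and expansions appear in [HH, AM, vW, BHH].

These results keep the deviation from the wave small in norm. For (1), that cannot last beyond exponential times. The drift in (3) has norm at most $K\|v\|$, so
$$\sqrt\varepsilon\,\|W_{j+1}-W_j\|\le K\sup_{j\le t\le j+1}\|v_t\|.$$
Hence, with probability tending to one as $T\to\infty$,
$$\sup_{t\le T}\|v_t\|^2\ge K^{-1}\varepsilon\|Q\|\log T. \tag{4}$$

### New results

Measure the local strength of the noise by
$$\lambda_n=\sup\{\langle Qf,f\rangle:\ \|f\|=1,\ \operatorname{supp}f\subset[n,n+1]\},\qquad n\in\mathbb Z,$$
and set
$$\Lambda=\limsup_{n\to+\infty}\lambda_n\log n,\qquad \Lambda_T=\sup_{n\ge0}\lambda_n\log(2+\min(n,T)).$$
Since $\sum\lambda_n\le\operatorname{tr}Q$, we always have $\Lambda_T=o(\log T)$. Also, $\Lambda_\infty<\infty$ if and only if $\Lambda<\infty$. If $\lambda_n$ is eventually nonincreasing, then $\Lambda=0$ automatically.

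Let $\psi$ be the adjoint zero mode from Lemma 1 below.

**Theorem A (expansion for all time).** Let $u_0=\phi$ and $m>0$. There is $K$, depending only on $w,F,\phi,m,\operatorname{tr}Q$, with the following property. Let $T\in(0,\infty]$, $M\ge1$ and $K\varepsilon(M+\Lambda_T)\le1$. With probability at least $1-Ke^{-M}$, simultaneously for all $0\le t<T$,
$$\|v_t\|^2\le K\varepsilon\,(M+\log(1+t)),\qquad \|y_t\|\le K\sqrt\varepsilon\,(M+\log(1+t)), \tag{5}$$
$$|C(t)|\le K\sqrt{\varepsilon M},\qquad \sup_x e^{-|x-ct|}|y_t(x)|\le K\sqrt\varepsilon\,M. \tag{6}$$
If $T=\infty$, then on the same event $C(t)$ has a limit $C_\infty$, and
$$\Big|C_\infty+\sqrt\varepsilon\int_0^\infty\langle\psi_{ct},dW_t\rangle\Big|\le K\varepsilon M. \tag{7}$$
The integral in (7) is a centred Gaussian variable of finite variance.

Thus $T=\infty$ is allowed for small $\varepsilon$ whenever $\Lambda<\infty$. For **every** trace-class $Q$ and **every** $k$, the horizon $T=e^{k/\varepsilon}$ is allowed for small $\varepsilon$. The loss $\varepsilon^{-\kappa}$, the coercivity hypothesis and the restriction on $m$ are all removed. By (4), the logarithm in the bound for $v$ is necessary.

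**Theorem B (arbitrary data and noise strength).** There is $K_0=K_0(w,F,\phi)$ with the following property. Let $u_0\in\phi+L^2$, $\varepsilon>0$ and $\varepsilon\Lambda\le1/K_0$. Almost surely there is $X\in\mathbb R$ such that
$$u_t(\cdot+ct)\longrightarrow\phi_X\quad\text{in }L^2_{\rm loc}(\mathbb R)\text{ as }t\to\infty, \tag{8}$$
and, for every $\gamma>0$,
$$K_0^{-1}\varepsilon\Lambda\le\limsup_{t\to\infty}\ \sup_{x\ge\gamma t}\|u_t-\phi_{ct+X}\|_{[x]}^2\le K_0\,\varepsilon\Lambda. \tag{9}$$
The lower bound holds almost surely for all $X$, with no restriction on $\varepsilon\Lambda$.

When $\Lambda=0$, neither the noise nor the initial perturbation needs to be small. For each $\varepsilon>0$, uniform convergence in the regions $x\ge\gamma t$ holds **if and only if** $\Lambda=0$.

**Theorem C (sharpness).** There is $K_1=K_1(w,F,\phi)$ with the following property. Every $\Lambda\in(0,\infty]$ is attained by a trace-class $Q$ such that, for $u_0=\phi$ and $\varepsilon\Lambda>K_1$, almost surely no $X$ satisfies (8). In particular, for some trace-class noise, (8) fails for every $\varepsilon>0$.

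**Scope.** Unlike the abstract frameworks cited above, the proofs use the comparison principle, exponential tails of $w$, and $c\ne0$. Nothing is claimed for standing fronts.

**Method.** Large deviations keep occurring behind the front. We show that a moving corridor of the invading state $0$ separates them from the front, and that they heal.

The barriers are those of Fife and McLeod [FM], and Lemma 5 adapts Chen's squeezing argument [Ch]. Lemma 4 is a block construction of the kind used for interacting particle systems. The use of a weight travelling with the wave is in the spirit of [PW]. Lemma 1 is essentially known [EM, BC, ZR, La], but we prove the form needed here.

Unless stated otherwise, $K$ denotes constants depending only on $w,F,\phi,m$. Fix $\nu>0$ and $\eta_0\in(0,\frac18]$ such that $F'\le1-2\nu$ within distance $3\eta_0$ of $0$ and of $1$. Put $B=\|F\|_\infty>1$.

## 2. The linearised equation

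Let $f=F'(\phi)$ and $\mathcal Lv=cv'-v+w*(fv)$, acting on $L^2$ with domain $H^1$.

**Lemma 1.** We have $\phi'>0$, and there is $\psi>0$ with $\mathcal L^*\psi=0$ and $\langle\psi,\phi'\rangle=1$. The functions $\phi',\phi'',\psi,\psi'$ decay exponentially. For every $m>0$, the operator $\mathcal L_m=\mathcal L-m\langle\phi',\cdot\rangle\phi'$ generates an exponentially stable semigroup.

*Proof.* For $\operatorname{Re}\omega\ge0$ put
$$J_\omega(x)=\int_0^\infty e^{-(1+\omega)s}w(x+cs)\,ds,\qquad J=J_0,\qquad\check J(x)=J(-x).$$
Then $J$ is a continuous probability density with exponential tails, and $J(0)>0$. Split $f=f_0+f_1$, where $0\le f_0\le1-\nu$ and $f_1$ is bounded with compact support.

Any bounded continuous solution $h\ge0$, $h\not\equiv0$, of $h=J*(fh)$ is strictly positive, because its zero set is both open and closed. It also decays exponentially. Indeed, $h\mapsto J*(f_0h)$ is a contraction on $L^\infty$ and on $e^{-\kappa|x|}L^\infty$ for small $\kappa$, and $J*(f_1h)$ lies in the latter space. The same statements hold for $\check J$.

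Differentiating (H3) gives $c\phi''=\phi'-w*(f\phi')$, hence $\phi'=J*(f\phi')$. This proves the claims about $\phi$.

The operator $c\partial_x-I+w*(f_0\,\cdot)$ generates a semigroup of norm at most $e^{-\nu t}$. Both $\mathcal L$ and $\mathcal L_m$ are Hilbert–Schmidt perturbations of it. So $\mathcal L$ is Fredholm of index zero, and there is a real $\psi\ne0$ with
$$\psi+c\psi'=fh,\qquad h:=w*\psi .$$
It follows that $\psi(x)=\int_0^\infty e^{-s}(fh)(x-cs)\,ds$ and $h=\check J*(fh)$. The two sides of $|h|\le\check J*(f|h|)$ have the same integral against $f\phi'>0$, so they are equal. Thus $h$ has a strict sign and decays exponentially. Normalising gives the claims about $\psi$, with $h>0$.

Suppose $\mathcal Lv=\omega v$ with $v\ne0$ and $\operatorname{Re}\omega\ge0$. Then $v=J_\omega*(fv)$, so
$$|v|\le|J_\omega|*(f|v|)\le J*(f|v|).$$
Integration against $fh$ shows that equality holds throughout. Hence $|v|>0$ everywhere and $|J_\omega|=J$. Evaluating the latter at $0$ forces $\omega=0$. Since nonzero elements of $\ker\mathcal L$ never vanish, this kernel is spanned by $\phi'$.

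Now suppose $\mathcal L_mv=\omega v$ with $\operatorname{Re}\omega\ge0$. Then $v_1=v-\langle\psi,v\rangle\phi'$ satisfies $\mathcal Lv_1=\omega v_1$ and $\langle\psi,v_1\rangle=0$, so $v_1=0$. Since $\mathcal L_m\phi'=-m\|\phi'\|^2\phi'$, it follows that $v=0$.

A compact perturbation of the generator of an exponentially stable semigroup generates a quasi-compact semigroup. Such a semigroup is exponentially stable if its generator has no eigenvalue with $\operatorname{Re}\omega\ge0$ [EN, §V.3]. ∎

**Lemma 2.** There are $\alpha\in(0,\frac14]$ and $\delta_0\in(0,c/2]$ such that $w,\phi',\phi'',\psi,\psi'$ are $O(e^{-4\alpha|x|})$ and the following holds. If $a\in C^1$ and $|\dot a-c|\le\delta_0$ on $[s,t]$, and $U$ is the evolution family of $-I+S_{a(\cdot)}$, then $U(t,s)-e^{-(t-s)}I$ has an integral kernel bounded by
$$Ke^{-2\alpha(t-s)-2\alpha|x-y|}.$$

*Proof.* We use Combes–Thomas conjugation. The kernel of $S_a$ is bounded by $Ke^{-\kappa|x-y|}$ for some $\kappa>0$, and $\|S_a-S_{a'}\|\le K|a-a'|$. For bounded $2\alpha$-Lipschitz $h$ and $4\alpha\le\kappa$, Young's inequality gives $\|e^hS_ae^{-h}-S_a\|\le K\alpha$.

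If $\dot a\equiv c$, then $U(t,s)$ equals $e^{(t-s)\mathcal L_m}$ up to translations. Choose $T_0$ with $\|e^{T_0\mathcal L_m}\|\le\frac14$. On an interval of length $T_0$, the conjugated generator differs from that of a straight path by at most $K(\alpha+\delta_0T_0)$. For small $\alpha,\delta_0$, Gronwall's inequality therefore gives $\|e^hU(s+T_0,s)e^{-h}\|\le\frac12$. After decreasing $\alpha$,
$$\|e^hU(t,s)e^{-h}\|\le Ke^{-3\alpha(t-s)}.$$

Two applications of Duhamel's formula give
$$U(t,s)-e^{-(t-s)}I=e^{-(t-s)}\int_s^tS_{a(r)}dr+\iint_{s<r'<r<t}e^{-(t-r)-(r'-s)}S_{a(r)}U(r,r')S_{a(r')}\,dr'dr .$$
The kernel of the triple product is $\langle S_{a(r)}(x,\cdot),U(r,r')S_{a(r')}(\cdot,y)\rangle$. Taking $h=2\alpha\min(|\cdot-y|,|x-y|)$ bounds it by $Ke^{-3\alpha(r-r')-2\alpha|x-y|}$. Integration finishes the proof. ∎

## 3. Comparison arguments

Put
$$Y_t=\int_0^te^{-(t-s)}dW_s,\qquad z_t=e^{-t}(u_0-\phi)+\sqrt\varepsilon\,Y_t,\qquad p=u-z .$$
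Then
$$p_t=e^{-t}\phi+\int_0^te^{-(t-s)}\,w*F(u_s)\,ds .$$
Thus $|p|\le B$ and $p_t(+\infty)=1$. Also, $p$ is uniformly continuous in $(t,x)$, with a modulus depending only on $w,F,\phi$. It satisfies
$$\mathcal Np:=\partial_tp+p-w*F(p)=g,\qquad g:=w*(F(p+z)-F(p)),\qquad|g|\le2B .$$
Call a solution of $\mathcal N\bar p=0$ *unforced*. We measure the noise by
$$\zeta(t,x)^2=\int e^{-\alpha|x-y|}z_t(y)^2\,dy .$$
By Cauchy–Schwarz,
$$|g(t,x')|\le Ke^{\alpha|x-x'|}\zeta(t,x). \tag{10}$$

**Lemma 3 (local comparison).** Let $p_1,p_2$ and their time derivatives be bounded and continuous. For $t\ge s$,
$$(p_1-p_2)(t,x)\le Ke^{K(t-s)}\sup_{y\in\mathbb R,\ s\le r\le t}e^{-\mu|x-y|/2}\big[(p_1-p_2)_+(s,y)+(\mathcal Np_1-\mathcal Np_2)_+(r,y)\big].$$

*Proof.* Use variation of constants and $F(p_1)-F(p_2)\le\|F'\|_\infty(p_1-p_2)_+$. Since $\int w(y)e^{\mu|y|/2}dy<\infty$, Gronwall's inequality applies to $\sup_ye^{-\mu|x-y|/2}(p_1-p_2)_+(t,y)$. ∎

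In particular, the comparison principle holds. By (H2), the spatially constant unforced solutions starting from $B$ and $-B$ tend to $1$ and $0$, respectively.

For $|r|\le2\eta_0$, consider the functions $re^{-\nu t}$ and
$$\Phi_{a,r}(t,x)=\phi\big(x-a-ct+\sigma r(1-e^{-\nu t})\big)+re^{-\nu t}. \tag{11}$$
For a suitable constant $\sigma$, both are supersolutions if $r>0$ and subsolutions if $r<0$. For the first this is immediate. For the second,
$$\frac{\mathcal N\Phi_{a,r}}{re^{-\nu t}}=\sigma\nu\phi'+1-\nu-w*\frac{F(\phi+re^{-\nu t})-F(\phi)}{re^{-\nu t}} .$$
The convolution is bounded, and it is at most $1-\nu$ when the argument of $\phi$ lies outside a fixed compact set. As $\phi'>0$, a large $\sigma$ makes the right side nonnegative.

**Lemma 4 (calm regions spread).** Let $0<\eta\le\eta_0$, $0<c'<c$ and $H\ge1$. There are $\tau\ge\max(1,1/c')$, $L\ge4(H+c'\tau)$ and $\delta>0$ with the following property.

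Call $x$ *calm* at time $t$ if $|p_t|\le\eta$ on $[x-L,x+L]$. If $x$ is calm at time $t$ and $|g|\le\delta$ on $[t,t+\tau]\times[x-3L,x+3L]$, then:

1. every $x'$ with $|x'-x|\le c'\tau$ is calm at time $t+\tau$;
2. $|p|\le2\eta$ on $[t,t+\tau]\times[x-L/2,x+L/2]$.

The same holds with $|p|,|g|$ replaced by $p,g$ throughout.

*Proof.* Let $\bar p$ be unforced, with $|\bar p_0|\le B$ and $\bar p_0\le\eta$ on $(-\infty,0]$. All choices below are uniform in such $\bar p$.

At some time $t_1$ we have $\bar p_{t_1}\le1+\eta_0$. By Lemma 3 and the supersolution $\eta e^{-\nu t}$, also $\bar p_{t_1}\le2\eta_0$ on some left half-line. Hence $\bar p_{t_1}\le\phi_a+2\eta_0$ for some $a$. By (11), for all large $\tau$,
$$\bar p_\tau\le\eta/2\quad\text{on }(-\infty,c'\tau].$$
For large $\tau$ we also have $\bar p_\tau\ge-\eta/2$ everywhere. Fix such a $\tau$.

For $y\in[x,x+L+c'\tau]$, compare $p$ with the unforced solution having data $p_t(\max(\cdot,x-L))$ at time $t$. Within distance $L$ of $y$, the data agree and the forcing is at most $\delta$. By Lemma 3, the error at $(t+\tau,y)$ is at most $Ke^{K\tau}(e^{-\mu L/2}+\delta)$. This is at most $\eta/2$ for large $L$ and small $\delta$. Since $w$ is even, reflection treats $y\le x$. This proves part 1.

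Part 2 follows by comparing with $\pm\eta e^{-\nu(\cdot-t)}$ in the same way. The upper bounds in the conclusions used only the upper bounds in the hypotheses. ∎

Iterating Lemma 4 and using (10) gives the following **corridor property**, for some $\delta'>0$ depending on the parameters of the lemma.

> Let $b(t)=b_0+\gamma(t-t_0)$ with $0\le\gamma\le c'$. Suppose $b_0$ is calm at time $t_0$ and $\zeta(t,b(t))\le\delta'$ on $[t_0,T+\tau]$. Then the hypotheses of Lemma 4 hold at $(t,b(t))$ for each $t=t_0+j\tau\le T$. In particular, $|p(t,x)|\le2\eta$ for $t_0\le t\le T$ and $|x-b(t)|\le H$.

Here and below, $T=\infty$ is allowed, with the obvious meaning.

**Lemma 5 (a front forms).** For all $\eta,H>0$ there is $\delta>0$ with the following property. Suppose that:

* (i) $|g(t,x)|\le\delta$ for all large $t$ and all $x\ge ct/4$;
* (ii) for $c'<c$ arbitrarily close to $c$, there is $x_0$ with $p(t,x_0+c't)\le\frac14$ for all $t\ge0$.

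Then there are arbitrarily large $t$, and $a\ge ct/2$, such that $|p_t-\phi_a|\le\eta$ on $[a-H,\infty)$.

*Proof.* We may assume $\eta\le\frac14$ and $1-\phi(H)\le\eta/2$. By uniform continuity, there is a fixed continuous $\chi\not\equiv0$ with $0\le\chi\le\eta/2$ and the following property: whenever $(p_t-\phi_a)(x)>\eta$, we have $p_t-\phi_a\ge\eta/2$ on $x+\operatorname{supp}\chi$.

*Step 1: a bump shifts the front.* For $|y|\le H$ and $r\ge0$, let $\bar p$ be unforced with data $\phi+\chi(\cdot-y)-2r$. Put $e_1=\min(\eta_0,1/(4\sigma))$. Choose $H_1$ such that $\phi'(x)\le e_1$ for $|x|\ge H_1-1$.

First let $r=0$. The difference $D=\bar p_t-\phi_{ct}$ is nonnegative and satisfies $\partial_tD\ge-D+f_*\,w*D$, where $f_*=\min_{[0,2]}F'>0$. Therefore
$$\bar p_1-\phi_c\ge e^{-1}\sum_{k\ge0}\frac{f_*^k}{k!}\,w^{*k}*\chi(\cdot-y).$$
The series is continuous. It is everywhere positive because $w*w$ is continuous and positive at $0$. So the right side is at least some $\iota>0$ on $[c-H_1,c+H_1]$, uniformly in $|y|\le H$. With $d=\min(1,\iota/\|\phi'\|_\infty)$, we get $\bar p_1\ge\phi_{c-d}-e_1d$ on $\mathbb R$.

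Now fix $r\in(0,\eta/2]$ so small that, by Lemma 3, $\bar p_1\ge\phi_{c-d}-2e_1d$. The subsolution (11) then gives $T_1\ge2/c$ with
$$\bar p_{T_1}\ge\phi_{cT_1-d/2}-r\qquad\text{for all }|y|\le H. \tag{12}$$

*Step 2: the best lower barrier.* Apply Lemma 3 with the constant solutions starting from $\pm B$, on time windows of a fixed large length. If $\delta$ is small, then $-r\le p_t\le1+r$ on $[ct/3,\infty)$ for large $t$. Since $p_t(+\infty)=1$, we may define
$$\ell(t)=\min\{a\ge ct/2:\ p_t\ge\phi_a-2r\text{ on }[ct/3,\infty)\}.$$
Hypothesis (ii) gives $\liminf_{t\to\infty}\ell(t)/t\ge c$.

Suppose the conclusion fails for all large $t$, and put $a=\ell(t)$. We have $p_t-\phi_a\ge-\eta$ on $[a-H,\infty)$ and $p_t-\phi_a\le\eta$ on $[a+H,\infty)$. So $(p_t-\phi_a)(a+y)>\eta$ for some $|y|\le H$. Thus
$$p_t\ge\phi_a+\chi(\cdot-a-y)-2r\quad\text{on }[ct/3,\infty).$$
For small $\delta$ and large $t$, Lemma 3 and (12) yield
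$$p_{t+T_1}\ge\phi_{a+cT_1-d/2}-2r\quad\text{on }[2ct/5,\infty).$$
This also holds on $[c(t+T_1)/3,\,2ct/5]$, where $p_{t+T_1}\ge-r$ and the translate of $\phi$ is at most $r$.

Hence $\ell(t+T_1)\le\ell(t)+cT_1-d/2$ for all large $t$. This contradicts $\liminf\ell(t)/t\ge c$. ∎

## 4. A corridor protects the front

We now allow (2) to start from any $a(t_0)=a_0$, and still write $C=a-ct$. The right side of (2) equals $c+m/2-m\int\phi_a'u_t$. It is Lipschitz in $a$, locally uniformly in $t$, so the solution is global. It is adapted when $t_0,a_0$ are deterministic.

Put $q=p-\phi_a=v-z$. Then $|q|\le B+1$ and
$$\partial_tq=A(t)q+S_az+R,\qquad|R|\le K\,w*(|z|+q^2),\qquad|R|\le K\,w*v^2 .$$
Define
$$\mathcal G_\kappa h(t,x)=\int_{t_0}^t\!\!\int e^{-\kappa(t-s)-\kappa|x-y|}h(s,y)\,dy\,ds,\qquad q^*(x)=\sup_ye^{-\alpha|x-y|}|q(t_0,y)| .$$
For a small constant $\eta_1>0$, let $\mathcal D=\{(t,x):|q(t,x)|>\eta_1\}$, with time slices $\mathcal D_t$.

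As long as $|\dot a-c|\le\delta_0$, we claim that
$$|q|\le Kh,\qquad h:=e^{-\alpha(t-t_0)}q^*+\mathcal G_\alpha(|z|+1_{\mathcal D}), \tag{13}$$
with $K$ independent of $\eta_1$. Indeed, Lemma 2 and $q^2\le\eta_1|q|+K1_{\mathcal D}$ give
$$|q|\le Kh+K\eta_1\mathcal G_{2\alpha}|q|.$$
For $s\le t$ we have $h(s,y)\le e^{\alpha(t-s)+\alpha|x-y|}h(t,x)$, so $\mathcal G_{2\alpha}h\le Kh$. Since $q$ is bounded, iteration proves (13) for small $\eta_1$.

**Proposition 6.** One can fix $\eta_1$, then $\eta\le\min(\eta_0,\eta_1/6)$, then $H$ with $\phi(-H)\le\eta/2$, and then $\delta_1>0$, so that the following holds. Take $\tau,L,\delta$ from Lemma 4 for $(\eta,c/4,H)$. Let $b(t)=b_0+\gamma(t-t_0)$ with $0\le\gamma\le c/4$. Suppose
$$a_0\ge b_0+2L,\qquad|q_{t_0}|\le\eta/2\ \text{ on }[b_0-L,\infty),$$
$$\zeta(t,x)\le\delta_1\quad\text{for }t_0\le t\le T+\tau,\ x\ge b(t).$$
Then the corridor property applies along $b$, and for $t_0\le t\le T$,
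$$|\dot a-c|\le\delta_0/2,\qquad\mathcal D_t\subset(-\infty,b(t)).$$

*Proof.* Take $\delta_1=\min(\eta,\delta')$. The point $b_0$ is calm at time $t_0$, so the corridor property applies.

Let $s(t)=\sup_{x\ge b(t)}|q(t,x)|$, which is continuous in $t$. Whenever $s(t)\le\eta_1$ and $a-b\ge2H$,
$$|\dot a-c|\le m\int\phi_a'(|q|+|z|)\le K(\eta_1+\phi(-2H)+\delta_1)\le K\eta_1 .$$
Fix $\eta_1$ so that this is at most $\delta_0/2$. The bound applies at $t_0$.

Consider an interval $[t_0,t_1]$ on which $s\le\eta_1$ and $|\dot a-c|\le\delta_0$. There $a-b\ge2H$, so in fact $|\dot a-c|\le\delta_0/2$.

For $b(t)\le x\le b(t)+H$, the corridor gives $|q|\le3\eta\le\eta_1/2$.

For $x\ge b(t)+H$, estimate (13) gives $|q|\le K(\eta+e^{-\alpha H})$. Here we use that $\zeta(r,x)\le\eta$ and $\mathcal D_r\subset(-\infty,b(t))$ for $t_0\le r\le t$. Choose $\eta$ small and $H$ large so that this bound is at most $\eta_1/2$.

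Both assumed bounds have improved by a factor of two, so continuity extends them to $[t_0,T]$. ∎

## 5. Stochastic estimates

For an orthonormal basis $(e_k)$, put $\vartheta=\sum_k(Q^{1/2}e_k)^2$ and $\theta_n=\int_n^{n+1}\vartheta$. Then $\int\vartheta=\operatorname{tr}Q$ and $\lambda_n\le\theta_n$.

We use two standard facts about a centred Gaussian vector $G$ in a separable Banach space [Bo]:

* Every ball about $0$ has positive probability.
* Borell's inequality holds: $\mathbb P(\|G\|>\mathbb E\|G\|+r)\le e^{-r^2/(2s^2)}$. Here $s^2$ is the supremum of the variances of unit functionals. Equivalently, $s$ is the supremum of the norm over the Cameron–Martin unit ball.

**Lemma 7.** For $M\ge1$, with probability at least $1-e^{-M}$,
$$\|Y_t\|_{[n]}^2\le K\big(\sqrt{\theta_n\operatorname{tr}Q}+\lambda_nM+\lambda_n\log(2+t)\big)\quad\text{for all }t\ge0,\ n\in\mathbb Z. \tag{14}$$
Almost surely, for every $\gamma>0$,
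$$\limsup_{t\to\infty}\ \sup_{x\ge\gamma t}\zeta(t,x)^2\le K\varepsilon\Lambda. \tag{15}$$

*Proof.* Doob's inequality for $e^tY_t$ gives
$$\mathbb E\sup_{j\le t\le j+1}\|Y_t\|_{[n]}^2\le K\theta_n. \tag{16}$$
Indices with $\lambda_n=0$ are trivial. For the others, apply Borell's inequality to $\sup_{[j,j+1]}\|Y_t\|_{[n]}$, with $s^2\le\lambda_n/2$ and
$$r^2=\lambda_n\big(M+2\log(2+j)+\log(\operatorname{tr}Q/\lambda_n)\big).$$
The failure probabilities sum over $j,n$ to at most $e^{-M}$. Using $\log x\le\sqrt x$ gives (14).

Next,
$$\zeta(t,x)^2\le2e^{-2t}\|u_0-\phi\|^2+K\varepsilon\sum_ne^{-\alpha|x-n|}\|Y_t\|_{[n]}^2. \tag{17}$$
Almost surely (14) holds for some $M$. For $x\ge\gamma t$, the terms with $n<\gamma t/2$ contribute $o(1)$ to the sum. The others contribute at most $K\Lambda+o(1)$. ∎

The next lemma allows noise of any strength.

**Lemma 8.** For every $\varepsilon$, every trace-class $Q$ and every $u_0\in\phi+L^2$, hypothesis (ii) of Lemma 5 holds almost surely.

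*Proof.* Fix $c'\in(0,c)$. Extend $W$ to negative times and let $\bar Y_t=\int_{-\infty}^te^{-(t-s)}dW_s$. For $k\in\mathbb Z$ put
$$\Theta_k=\sup_{t\in\mathbb R}\big\|e^{-\alpha|\cdot-c'(t-k)|/2}\,\bar Y_t\big\| .$$
This sequence is stationary and ergodic, being a factor of the independent unit-time increments of $W$.

Estimate (16) also holds for $\bar Y$, and gives
$$\sum_{j\in\mathbb Z}\mathbb E\sup_{j\le t\le j+1}\big\|e^{-\alpha|\cdot-c't|/2}\bar Y_t\big\|^2\le K\sum_{j,n}e^{-\alpha|n-c'j|}\theta_n<\infty .$$
So $\Theta_0$ is the norm of a centred Gaussian vector in the separable space $C_0(\mathbb R;L^2)$. Thus $\mathbb P(\Theta_0<r)>0$ for every $r>0$. By ergodicity, $\liminf_{k\to\infty}\Theta_k=0$ almost surely.

We have $z_t=\sqrt\varepsilon\,\bar Y_t+e^{-t}h$, where $h=u_0-\phi-\sqrt\varepsilon\,\bar Y_0\in L^2$. The contribution of $e^{-t}h$ to $\sup_{t\ge0}\zeta(t,c'(t-k))$ tends to zero as $k\to\infty$. Therefore this supremum has lower limit zero.

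Use Lemma 4 with $(\eta_0,c',1)$. Since $p_0=\phi$, the point $-c'k$ is calm at time $0$ for large $k$. For a suitable $k$, the corridor property gives $p(t,c'(t-k))\le2\eta_0\le\frac14$ for all $t\ge0$. Finally, let $c'$ run through a sequence increasing to $c$. ∎

### Estimates near the front

Fix deterministic $t_0,a_0$, and let $\varsigma=\inf\{t\ge t_0:|\dot a-c|\ge\delta_0\}$. Put
$$\rho_t(x)=\operatorname{sech}\big(\beta(x-a(t))\big),\qquad\beta=\frac{\alpha}{2+4c}.$$
Before $\varsigma$ we have $c/2\le\dot a\le2c$. Consequently, for $t_0\le s\le t<\varsigma$,
$$|\partial_t\rho|\le\rho,\qquad\rho_t(x)\le\rho_s(y)e^{\alpha(t-s+|x-y|)/2},\qquad\int_{t_0}^\varsigma\!\!\int\rho_t\vartheta\,dx\,dt\le K\operatorname{tr}Q. \tag{18}$$
The last inequality says that a moving front meets only a finite total amount of noise.

Let $e(t)=\int\rho_tz_t^2$. Itô's formula gives
$$de=\Big[\int(\partial_t\rho-2\rho)z^2+\varepsilon\int\rho\vartheta\Big]dt+d\mathcal I,\qquad d\langle\mathcal I\rangle\le4\varepsilon\operatorname{tr}Q\;e\,dt, \tag{19}$$
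where $\mathcal I$ is a continuous local martingale starting at $0$. By the exponential martingale inequality, with probability at least $1-e^{-M}$,
$$\mathcal I_t\le\frac12\int_{t_0}^te(s)\,ds+4\varepsilon M\operatorname{tr}Q\quad\text{for all }t.$$
For $M\ge1$, on this event,
$$\sup_{t_0\le t<\varsigma}e(t)+\int_{t_0}^\varsigma e(t)\,dt\le K\big(\|z_{t_0}\|^2+\varepsilon M\operatorname{tr}Q\big). \tag{20}$$

Squaring (13), and using Cauchy–Schwarz and (18), gives for $t<\varsigma$
$$\int\rho_tq_t^2\le Ke^{-\alpha(t-t_0)}\|q_{t_0}\|_\infty^2+K\int_{t_0}^te^{-\alpha(t-s)/2}\int\rho_s(z_s^2+1_{\mathcal D_s})\,dx\,ds. \tag{21}$$

Finally, apply the product rule to $\langle\psi_a,v\rangle$. Using $\mathcal L^*\psi=0$ and $\langle\psi,\phi'\rangle=1$, we find
$$d\langle\psi_a,v\rangle=\big[\dot C-\dot C\langle\psi_a',v\rangle+\langle\psi_a,R\rangle\big]dt+\sqrt\varepsilon\,\langle\psi_a,dW\rangle .$$
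Since $\dot C=-m\langle\phi_a',v\rangle$, it follows that for $t<\varsigma$,
$$C(t)-C(t_0)=\langle\psi_a,v\rangle\Big|_{t_0}^t-\sqrt\varepsilon\,\mathcal M_t+\int_{t_0}^tr(s)\,ds,\qquad|r(s)|\le K\int\rho_sv_s^2. \tag{22}$$
Here $\mathcal M_t=\int_{t_0}^{t\wedge\varsigma}\langle\psi_a,dW\rangle$. Also $\langle\psi_a,v\rangle^2\le K\int\rho v^2$. By Cauchy–Schwarz,
$$|h|\le\rho_t\quad\Longrightarrow\quad\langle Qh,h\rangle\le K\int\rho_t\vartheta. \tag{23}$$
So $\langle\mathcal M\rangle_\infty\le K\operatorname{tr}Q$ by (18).

**Lemma 9.** Almost surely on the event $\{\varsigma=\infty,\ \iint\rho1_{\mathcal D}<\infty\}$, we have $\int\rho_tv_t^2\to0$, and $C(t)$ converges.

*Proof.* By (20), $\int e\,dt<\infty$ almost surely. Every term in the integrated form of (19) therefore converges. So $e(t)$ converges, necessarily to $0$. By (21), $\int\rho_tq_t^2$ is also integrable in time and tends to $0$. The same then holds for $v=q+z$. Hence every term on the right of (22) converges. ∎

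## 6. Proof of Theorem A

In this section $K$ may also depend on $\operatorname{tr}Q$. Take $t_0=a_0=0$, so that $q_0=0$ and $z=\sqrt\varepsilon\,Y$. Use the constants of Proposition 6, and set
$$b(t)=ct/4-1/\varepsilon .$$

**Step 1: the corridor exists.** Assume (14). By (17),
$$\zeta(t,x)^2\le K\varepsilon\Big(M+\sum_ne^{-\alpha|x-n|}\lambda_n\log(2+t)\Big).$$
For $t\le8/(c\varepsilon)$, the sum is at most $K\log(2+1/\varepsilon)$.

For $8/(c\varepsilon)\le t\le T+\tau$ and $x\ge b(t)$, we have $x\ge ct/8$. The terms with $n\ge ct/16$ then contribute at most $K\Lambda_T$, and the others at most $K$.

So $\zeta\le\delta_1$ on the required region once $\varepsilon(M+\Lambda_T)$ is small enough. Proposition 6 gives $\varsigma\ge T$ and $\mathcal D_t\subset(-\infty,b(t))$ for $t<T$.

**Step 2: the total noise in a time window.** Put $I_j=[j\tau,(j+1)\tau]$ and
$$V_j=\sum_n\sup_{t\in I_j}\|Y_t\|_{[n]}^2 .$$
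By (16), $\mathbb EV_j\le K$. The quantity $(\sum_{l=i}^jV_l)^{1/2}$ is the norm of a Gaussian vector.

An element of its Cameron–Martin unit ball solves $\dot Y^h=-Y^h+Q^{1/2}h$ with $Y^h_0=0$ and $\int\|h_t\|^2dt\le1$. By the Sobolev inequality on each $I_l$, its squared norm is at most
$$K\int_0^\infty\big(\|Y^h\|^2+\|\dot Y^h\|^2\big)\,dt\le K,$$
uniformly in $i,j$. Apply Borell's inequality with $r^2=K(M+3\log(2+j))$ and sum over $i\le j$. With probability at least $1-e^{-M}$,
$$\sum_{l=i}^jV_l\le K\big(j-i+M+\log(1+j)\big)\quad\text{for all }0\le i\le j. \tag{24}$$

**Step 3: deviations behind the corridor heal.** Call $n\in\mathbb Z$ *noisy* in step $j$ if $|g|>\delta$ somewhere on $I_j\times[n-3L,n+3L]$. Let $E_j$ be the number of noisy integers. By (10) and (17),
$$E_j\le K\sum_n\sup_{t\in I_j}\zeta(t,n)^2\le K\varepsilon V_j .$$

Let $\mathcal U_j$ be the set of integers $n\le b(j\tau)$ that are not calm at time $j\tau$, and let $N_j=|\mathcal U_j|$. Then $N_0=0$. We claim that, for $j\tau\le T$,
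$$N_{j+1}\le(N_j-1)_++2E_j. \tag{25}$$

By the corridor property, all points of $[b(j\tau),b((j+1)\tau)]$ are calm at time $(j+1)\tau$. So any $n\in\mathcal U_{j+1}$ satisfies $n\le b(j\tau)$. If neither $n$ nor $n-1$ is noisy, Lemma 4 forces both to lie in $\mathcal U_j$. Then $n$ is an element of $\mathcal U_j$ other than its smallest. This proves (25), and by induction also the finiteness of $N_j$.

Inequality (25) is Lindley's queueing recursion. Induction and (24) give, for small $\varepsilon$,
$$N_{j+1}\le\max_{0\le i\le j}\Big(2\sum_{l=i}^jE_l-(j-i)\Big)\le K\varepsilon\,(M+\log(1+j)).$$

Let $t\in I_j$ with $t<T$, and let $x<b(t)$. Part 2 of Lemma 4 gives $|p(t,x)|\le2\eta$ if $x\ge b(j\tau)$. It gives the same bound if $x<b(j\tau)$ and $\lfloor x\rfloor$ is neither noisy nor in $\mathcal U_j$. In both cases $|q(t,x)|\le3\eta\le\eta_1$. Hence the Lebesgue measure of $\mathcal D_t$ satisfies
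$$|\mathcal D_t|\le N_j+E_j\le K\varepsilon\,(M+\log(1+t)).$$

**Step 4: proof of (5).** By (24), the same bound holds for $\|z_t\|^2$. Estimate (13) and Young's inequality give
$$\|q_t\|\le K\sup_{s\le t}\big(\|z_s\|+|\mathcal D_s|^{1/2}\big).$$
This proves the first bound in (5).

Since $\sqrt\varepsilon\,y_t=\int_0^tU(t,s)R_s\,ds$, Lemma 2 gives
$$\sqrt\varepsilon\,|y|\le K\mathcal G_\alpha(v^2). \tag{26}$$
Young's inequality for $L^2*L^1$ yields $\sqrt\varepsilon\,\|y_t\|\le K\sup_{s\le t}\|v_s\|^2$. This proves the second bound.

**Step 5: proof of (6).** We have $a(t)-b(t)\ge1/\varepsilon+ct/4$, so
$$\int_0^T\!\!\int\rho1_{\mathcal D}\le Ke^{-\beta/\varepsilon}\le K\varepsilon .$$
On the event (20), estimate (21) therefore gives
$$\sup_{t<T}\int\rho_tv_t^2+\int_0^T\!\!\int\rho_tv_t^2\le K\varepsilon M. \tag{27}$$
Outside an event of probability $2e^{-M}$, we have $\sup_t|\mathcal M_t|\le K\sqrt M$. Then (22) gives $|C|\le K'\sqrt{\varepsilon M}$ for a constant $K'$.

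By (18), (26) and (27), $\rho_t|y_t|\le K\sqrt\varepsilon\,M$. Since $\beta\le1$ and $|C|\le K'$, this proves (6).

**Step 6: proof of (7).** Let $T=\infty$. Lemma 9, (22) and (27) show that $C_\infty$ exists and
$$|C_\infty+\sqrt\varepsilon\,\mathcal M_\infty|\le K\varepsilon M .$$

Stop the martingale $\int_0^t\langle\psi_{a(s)}-\psi_{cs},dW_s\rangle$ at $\varsigma$, or earlier when $|C|$ first exceeds $K'\sqrt{\varepsilon M}$. Until then, its integrand is bounded by $K\sqrt{\varepsilon M}\,\rho$. By (18) and (23), its quadratic variation is at most $K\varepsilon M$. Its supremum is therefore at most $K\sqrt\varepsilon\,M$ in absolute value, outside an event of probability $2e^{-M}$.

On the events already imposed, the stopping never occurs. This proves (7). The Gaussian integral has finite variance by (18) and (23) for the path $a=ct$. The discarded events have total probability at most $Ke^{-M}$. ∎

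## 7. Proof of Theorem B

**Convergence and upper bound.** Take $m=1$ and the constants of Proposition 6. Work on an event of probability one on which (15) and Lemma 8 hold, and on which Lemma 9 holds for all rational pairs $(t_0,a_0)$.

Fix $\gamma\in(0,c/4]$. If $\varepsilon\Lambda$ is below a constant depending only on $w,F,\phi$, then (10) and (15) have two consequences:

* $\zeta(t,x)\le\delta_1$ for all large $t$ and all $x\ge\gamma t$;
* hypothesis (i) of Lemma 5 holds for the parameters $(\eta/4,\,3L+1)$.

By Lemma 5 and uniform continuity, there are rational $t_0,a_0$, with $t_0$ arbitrarily large, such that
$$a_0-2L\ge\gamma t_0,\qquad|p_{t_0}-\phi_{a_0}|\le\eta/2\ \text{ on }[a_0-3L,\infty).$$

Apply Proposition 6 with $b(t)=a_0-2L+\gamma(t-t_0)$ and $T=\infty$. It gives $\varsigma=\infty$ and $\mathcal D_t\subset(-\infty,b(t))$. Since $a-b$ grows at least linearly, $\iint\rho1_{\mathcal D}<\infty$. Lemma 9 now gives $a(t)-ct\to X$ and (8). The limit (8) determines $X$, so $X$ does not depend on $\gamma$.

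For $x\ge2\gamma t$ and large $t$, estimate (13) gives
$$|q(t,x)|\le K\Big(e^{-\alpha(t-t_0)}+\int_{t_0}^te^{-\alpha(t-s)}\zeta(s,x)\,ds+e^{-\alpha(x-b(t))}\Big).$$
Also $\|z_t\|_{[x]}\le K\zeta(t,x)$, and $\phi_{a(t)}-\phi_{ct+X}\to0$ uniformly. By (15), the upper bound in (9) holds on $x\ge2\gamma t$, with a constant independent of $\gamma$. Since $\gamma$ can be arbitrarily small, it holds in every such region.

**Lower bound.** Now let $\varepsilon$ and $Q$ be arbitrary. Choose $n_k\uparrow\infty$ with $\lambda_{n_k}\log n_k\to\Lambda$. Choose unit vectors $h_k$ supported in $[n_k,n_k+1]$ with $\langle Qh_k,h_k\rangle=\lambda_{n_k}$.

A standard Gaussian exceeds $(\frac12\log n)^{1/2}$ with probability $n^{-1/4+o(1)}$. By independence of increments and Borel–Cantelli, almost surely for all large $k$ there is an integer $j\in[\sqrt{n_k},2\sqrt{n_k}]$ with
$$\|W_{j+1}-W_j\|_{[n_k]}^2\ge\langle h_k,W_{j+1}-W_j\rangle^2\ge\tfrac12\lambda_{n_k}\log n_k .$$

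For any $X$, the function $\tilde v=u-\phi_{ct+X}$ satisfies, pathwise,
$$d\tilde v=\big[-\tilde v+w*(F(u)-F(\phi_{ct+X}))\big]dt+\sqrt\varepsilon\,dW.$$
For $t\in[j,j+1]$, the part of the convolution coming from $(-\infty,\gamma t)$ is $o(1)$ on $[n_k,n_k+1]$, because $F$ is bounded. Hence
$$\sqrt\varepsilon\,\|W_{j+1}-W_j\|_{[n_k]}\le K\sup_{j\le t\le j+1}\ \sup_{x\ge\gamma t}\|\tilde v_t\|_{[x]}+o(1).$$
Letting $k\to\infty$ proves the lower bound. ∎

## 8. Proof of Theorem C

We construct noise that creates the invading state far ahead of the front.

**The noise.** Take $\tau,L,\delta$ from the one-sided version of Lemma 4 with $(\eta_0,c/2,1)$. Choose $D\ge1$ with
$$2B\int_{|x|>D}w\le\min(\delta,\eta_0/2),$$
and an integer $L'\ge L+D$. Put
$$n_k=4L'\,2^{k^3},\qquad\Delta_k=[n_k-L',n_k+L'],\qquad s_k^2=\frac{\min(\Lambda,k)}{\log n_k}.$$
Let $W=\sum_{k\ge1}s_k1_{\Delta_k}W^k$, with independent scalar Brownian motions $W^k$.

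Then $\operatorname{tr}Q=2L'\sum s_k^2<\infty$. Also $\lambda_n=s_k^2$ if $[n,n+1]\subset\Delta_k$, and $\lambda_n=0$ if there is no such $k$. So $Q$ has the prescribed value of $\Lambda$. On $\Delta_k$ we have $z_t=\sqrt\varepsilon\,s_k\xi_k(t)$, where $\xi_k(t)=\int_0^te^{-(t-r)}dW_r^k$. Outside these intervals, $z=0$.

**One excursion has a permanent effect.** Let $t_1=\log(2B/\eta_0)$. Choose an integer $j_0$ with $j_0c\tau/2\ge L'+D+3L$. Put $T_1=t_1+j_0\tau$ and $x_k=n_k+j_0c\tau/2$. Suppose $k$ is large and
$$z\le-B\quad\text{on }[s,s+T_1]\times\Delta_k. \tag{28}$$

On this set $F(u)\le0$. So $w*F(u)\le\eta_0/2$ on $[n_k-L,n_k+L]$ during this period, and $p_{s+t_1}\le\eta_0$ on that interval.

While (28) holds, $g\le\delta$ at every point at distance at least $D$ from the other intervals $\Delta_l$. Applying Lemma 4 $j_0$ times gives $p_{s+T_1}\le\eta_0$ on $[x_k-L,x_k+L]$.

On $[x_k-3L,x_k+3L]$ we have $z=0$ and $|g|\le\delta$ at all times, by the choice of $D$. Repeated use of Lemma 4 gives
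$$u_t\le\tfrac14\quad\text{on }[x_k,x_k+1]\quad\text{for all }t\ge s+T_1. \tag{29}$$

**Excursions occur early.** Put $h_k=B/(\sqrt\varepsilon\,s_k)$ and $l=n_k^{1/4}$. For $0\le i<\lfloor l\rfloor$, let $\mathcal A_i$ be the event that
$$\xi^{(i)}(t):=\int_{il}^te^{-(t-r)}dW_r^k\le-h_k-1$$
throughout the last $T_1$ time units of $[il,(i+1)l]$. These events are independent.

Let $s=(i+1)l-T_1$. The event $\mathcal A_i$ occurs if
$$\xi^{(i)}(s)\le-e^{T_1}(h_k+2)\qquad\text{and}\qquad\sup_{s\le t\le s+T_1}\int_s^te^{-(t-r)}dW_r^k\le1 .$$
These two conditions are independent, and the second has a fixed positive probability. For large $k$, the variable $\xi^{(i)}(s)$ is centred Gaussian with variance at least $\frac14$. Since $h_k\to\infty$, for large $k$,
$$\mathbb P(\mathcal A_i)\ge e^{-Kh_k^2}=n_k^{-KB^2/(\varepsilon\min(\Lambda,k))}.$$

Put $K_1=8KB^2$. If $\varepsilon\Lambda>K_1$, this probability is at least $n_k^{-1/8}$ for large $k$. The probability that no $\mathcal A_i$ occurs is then at most $\exp(-n_k^{1/8}/2)$, which is summable.

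On the time intervals in question, $|\xi_k(t)-\xi^{(i)}(t)|\le e^{-(l-T_1)}|\xi_k(il)|$. By Chebyshev's inequality, the probability that this exceeds $1$ for some $i$ is also summable in $k$.

By Borel–Cantelli, almost surely for all large $k$, condition (28) holds for some $s$ with $s+T_1\le\sqrt{n_k}$. So (29) holds for all $t\ge\sqrt{n_k}$.

**Conclusion.** Suppose (8) held for some $X$. Choose $x_*$ with $\phi_X(x_*)\ge\frac12$. At the times $t_k=(x_k-x_*)/c$, estimate (29) gives $u_{t_k}(\cdot+ct_k)\le\frac14$ on $[x_*,x_*+1]$ for all large $k$. This contradicts (8). ∎

## References

* [AM] Z. P. Adams, J. MacLaurin, *The isochronal phase of stochastic PDE and integral equations: metastability and other properties*, J. Differential Equations 414 (2025). arXiv:2210.10681.
* [BC] P. W. Bates, F. Chen, *Spectral analysis of traveling waves for nonlocal evolution equations*, SIAM J. Math. Anal. 38 (2006).
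* [BHH] M. van den Bosch, C. H. S. Hamster, H. J. Hupkes, *Conditional speed and shape corrections for travelling wave solutions to stochastically perturbed reaction-diffusion systems*, J. Differential Equations 466 (2026). arXiv:2502.02164.
* [Bo] V. I. Bogachev, *Gaussian Measures*, AMS, 1998.
* [Ch] X. Chen, *Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations*, Adv. Differential Equations 2 (1997).
* [EM] G. B. Ermentrout, J. B. McLeod, *Existence and uniqueness of travelling waves for a neural network*, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993).
* [EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
* [FM] P. C. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. 65 (1977).
* [HH] C. H. S. Hamster, H. J. Hupkes, *Stability of traveling waves on exponentially long timescales in stochastic reaction-diffusion equations*, SIAM J. Appl. Dyn. Syst. 19 (2020). arXiv:2003.02044.
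* [IM] J. Inglis, J. MacLaurin, *A general framework for stochastic traveling waves and patterns, with application to neural field equations*, SIAM J. Appl. Dyn. Syst. 15 (2016). arXiv:1506.08644.
* [KS] J. Krüger, W. Stannat, *Front propagation in stochastic neural fields: a rigorous mathematical framework*, SIAM J. Appl. Dyn. Syst. 13 (2014). arXiv:1406.2675.
* [La] E. Lang, *A multiscale analysis of traveling waves in stochastic neural fields*, SIAM J. Appl. Dyn. Syst. 15 (2016). arXiv:1508.00919.
* [LS] E. Lang, W. Stannat, *$L^2$-stability of traveling wave solutions to nonlocal evolution equations*. arXiv:1602.01720.
* [Ma] J. MacLaurin, *Phase reduction of waves, patterns, and oscillations subject to spatially extended noise*, SIAM J. Appl. Math. 83 (2023). See also arXiv:2006.12627.
* [PW] R. L. Pego, M. I. Weinstein, *Asymptotic stability of solitary waves*, Comm. Math. Phys. 164 (1994).
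* [vW] J. van Winden, *Noncommutative orbital stability of stochastic patterns in Banach spaces*. arXiv:2406.16642.
* [ZR] G. Zhao, S. Ruan, *The decay rates of traveling waves and spectral analysis for a class of nonlocal evolution equations*, Math. Model. Nat. Phenom. 10 (2015).
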